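\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[A short proof for the parabolic Anderson model on the hypercube]{A short proof of the phase transition for the parabolic Anderson model on the hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Avena, G\"un and Hesse studied the parabolic Anderson model on $\{-1,1\}^n$, started at the $k$-th highest peak of an i.i.d.\ potential such as the Random Energy Model. They proved that at a time of order $n\log n$ the growth rate changes and the mass moves to the highest peak. We give a short, self-contained proof of their growth and localization theorems under the same assumptions. One application of Gershgorin's theorem, with an explicit weight, locates each leading eigenvalue and bounds its eigenfunction at every site. Together with a count of shortest paths, this lets us read off both theorems from the eigenfunction expansion.
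\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{The model}
Let $\Sigma_n=\{-1,1\}^n$, let $d$ be the Hamming distance, and write $x\sim y$ when $d(x,y)=1$. Given $\kappa>0$ and a random potential $\xi:\Sigma_n\to\mathbb R$, put
\[
H=\kappa\Delta_n+\xi,\qquad \Delta_nF(x)=\frac1n\sum_{y\sim x}\big(F(y)-F(x)\big).
\]
Thus $H$ is a symmetric matrix with entries $\xi(x)-\kappa$ on the diagonal and $\kappa/n$ on the edges. The parabolic Anderson model (PAM) is the equation $\partial_tv=Hv$. Its solution started from $\delta_y$ is
\begin{equation}\label{FK}
v_n(t,x,y)=e^{tH}(x,y)=\mathbb E_x\Big[e^{\int_0^t\xi(X_s)\,ds}\,\mathbf 1\{X_t=y\}\Big],
\end{equation}
where $X$ is the random walk generated by $\kappa\Delta_n$. The total mass and the normalized solution are
\[
v_n(t,y)=\sum_{x}v_n(t,x,y),\qquad u_n(t,x,y)=\frac{v_n(t,x,y)}{v_n(t,y)}.
\]
In population genetics $u_n$ is the mutation-selection model. It gives the frequency of genotype $x$ in a population founded by genotype $y$, with fitness landscape $\xi$ and total mutation rate $\kappa$.

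On $\mathbb Z^d$, the concentration of the PAM on a few high peaks was studied by G\"artner and Molchanov \cite{GM90,GM98} and by G\"artner, K\"onig and Molchanov \cite{GKM}; see the book \cite{K16}, and \cite{A16} for the corresponding extremal eigenvalues. Fleischmann and Molchanov \cite{FM} found a transition between time scales on the complete graph. The theorems proved below are due to Avena, G\"un and Hesse \cite{AGH}; see also the survey \cite{K20}. We know of no other proof of them. Manai and Warzel \cite{MW} later analysed the edge of the spectrum for a Gaussian potential when $\kappa/n$ is replaced by a constant. That regime is harder, and we neither use nor recover their results.

The proof in \cite{AGH} works with a family of Dirichlet problems, in which various peaks are removed. It bounds their principal eigenvalues by an excursion expansion of the resolvent, and their eigenfunctions by hitting time and coupon collector estimates. It then returns to $v_n$ through an inequality adapted from \cite{GKM} and an induction over the peaks.

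Here we diagonalize $H$ itself. A single weight function, given in \eqref{weight}, isolates the Gershgorin interval of the $j$-th peak and thereby replaces all the Dirichlet problems. Once the leading eigenfunctions are known, times of order $n\log n$ or longer need only the Cauchy--Schwarz inequality. Shorter times follow by monotonicity.

Diagonal rescaling is a classical part of Gershgorin's method \cite{G31,V04}, and the use of exponential weights to prove decay goes back at least to Combes and Thomas \cite{CT}. We also keep two ideas from \cite{AGH}, with proofs included. The first is that high sites are far apart, a fact taken there from \cite{BC}. The second is to bound the principal eigenfunction from below by summing over shortest paths. What we add is the choice of the weight and the resulting direct route to the theorems.

\smallskip
\emph{Notation.} Limits are taken as $n\to\infty$ with the ranks $j,k,l$ fixed. Constants in $O(\cdot)$ may depend on these ranks and on the realization. The norms $\|\cdot\|_p$ refer to counting measure on $\Sigma_n$. The dependence of $H$, of the potential and of derived quantities on $n$ is suppressed.

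\subsection{The potential}
The setting is that of \cite{AGH}. For each $n$ the values $\xi(x)$ are i.i.d.\ with a continuous distribution function $G_n$. We realize them as $\xi(x)=\psi_n(\eta(x))$, where the $\eta(x)$ are i.i.d.\ standard exponential variables and
\[
\psi_n(s)=\min\{r:\ -\log(1-G_n(r))\ge s\},\qquad s>0,
\]
is increasing. Let $x_k$ be the site of the $k$-th largest value, and put $\xi_k=\xi(x_k)$ and $\eta_k=\eta(x_k)$. Different dimensions are coupled by the usual representation of exponential order statistics,
\[
\eta_k=\sigma_k+\sigma_{k+1}+\dots+\sigma_{2^n},
\]
where the $\sigma_i$ are independent, exponential with rate $i$, and do not depend on $n$. We write $P$ and $E$ for probability and expectation over the potential. There are three assumptions.

\smallskip\noindent\textbf{Assumption (R1).} There is a strictly increasing $f:(0,\infty)\to(0,\infty)$ with $\psi_n(an)\sim f(a)n$ for every $a>0$. Put $\theta=f(\log2)$.

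\smallskip\noindent\textbf{Assumption (R2).} There is a function $g$, with $g(c)\ne0$ for $c\neq0$, such that $\psi_n(s_n+c)-\psi_n(s_n)\to g(c)$ whenever $c\in\mathbb R$ and $s_n\sim n\log2$.

\smallskip\noindent\textbf{Assumption (L).} $\sum_n nG_n(-l_n)<\infty$ for some sequence $l_n=o(n)$.

\smallskip
The 2016 preprint of \cite{AGH} prints (R2) with $s_n\sim\theta n$. This is a misprint: the assumption is applied there, as it is here, to $s_n=\eta_l\sim n\log2$.

For $k<l$ put $\xi_{k,l}=g(\sigma_k+\dots+\sigma_{l-1})$. This is positive because $\psi_n$ is increasing.

\begin{lemma}\label{extremes}
Under \textup{(R1)} and \textup{(R2)}, $P$-a.s.\ for all $k<l$,
\[
\eta_k=n\log2+O(1),\qquad \xi_k\sim\theta n,\qquad \xi_k-\xi_l\to\xi_{k,l}.
\]
\end{lemma}

\begin{proof}
The series $\sum_i(\sigma_i-1/i)$ converges a.s., since its terms are independent and centred, with summable variances. This gives the first claim. Monotonicity and (R2) then give $\xi_k=\psi_n(n\log2)+O(1)$, so the second claim follows from (R1). The third is (R2) with $s_n=\eta_l$ and $c=\sigma_k+\dots+\sigma_{l-1}$.
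\end{proof}

\subsection{Growth rates}
Let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of $H$. Put $c_n=\frac12n\log n$, and consider times $t_n\geq0$ with
\[
t_n/c_n\to\alpha\in[0,\infty].
\]

\begin{theorem}[\cite{AGH}]\label{growth}
Assume \textup{(R1)}, \textup{(R2)} and \textup{(L)}. Then $P$-a.s., for every $k\ge2$,
\[
v_n(t_n,x_k)\sim
\begin{cases}
\exp\{(\xi_k-\kappa)t_n\}&\text{if }\alpha<1/\xi_{1,k},\\[2pt]
\exp\{\lambda_1t_n-c_n(1+o(1))\}&\text{if }\alpha>1/\xi_{1,k},
\end{cases}
\]
and $v_n(t_n,x_1)\sim e^{\lambda_1t_n}$ for every $\alpha\in[0,\infty]$.
\end{theorem}

\subsection{Localization}

\begin{theorem}[\cite{AGH}]\label{local}
Assume \textup{(R1)}, \textup{(R2)} and \textup{(L)}. Then $P$-a.s., for every $k\ge2$,
\begin{itemize}
\item[(i)] $u_n(t_n,x_k,x_k)\to1$ if $\alpha<1/\xi_{1,k}$;
\item[(ii)] $u_n(t_n,x_1,x_k)\to1$ if $\alpha>1/\xi_{1,k}$;
\end{itemize}
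and $u_n(t_n,x_1,x_1)\to1$ for every $\alpha\in[0,\infty]$.
\end{theorem}

The exceptional null set in our proof does not depend on $(t_n)$. The proof also describes the crossover at $\alpha=1/\xi_{1,k}$; see Remark \ref{window}.

\subsection{REM landscape}
In the Random Energy Model (REM) the $\xi(x)$ are centred Gaussian variables of variance $n$. It is the main example in \cite{AGH}.

\begin{proposition}
The REM satisfies \textup{(R1)}, \textup{(R2)} and \textup{(L)}, with $\theta=\sqrt{2\log2}$ and $g(c)=c/\theta$.
\end{proposition}

\begin{proof}
We have $\psi_n=\sqrt n\,\psi_1$. The hazard rate of the standard normal law at $z$ is asymptotic to $z$ as $z\to\infty$. Hence $\psi_1(s)\sim\sqrt{2s}$ and $\psi_1'(s)\sim1/\sqrt{2s}$ as $s\to\infty$. This gives (R1) and, by the mean value theorem, (R2). For (L), use $G_n(-n^{2/3})\le\exp(-n^{1/3}/2)$.
\end{proof}

Section \ref{sec2} derives the theorems from two spectral lemmas, and Section \ref{sec3} proves these lemmas.

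\section{Proof of Theorem \ref{growth} and Theorem \ref{local}}\label{sec2}

Let $(\phi_j)$ be a real orthonormal basis with $H\phi_j=\lambda_j\phi_j$ and $\phi_j(x_j)\ge0$.

\begin{lemma}\label{upper}
Under \textup{(R1)} and \textup{(R2)}, $P$-a.s.\ for every $j$,
\begin{itemize}
\item[(i)] $\lambda_j=\xi_j-\kappa+O(n^{-2})$;
\item[(ii)] $\|\phi_j-\delta_{x_j}\|_1\to0$;
\item[(iii)] $|\phi_j(x_k)|\le e^{-c_n(1+o(1))}$ for every $k\ne j$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lower}
Under \textup{(R1)}, \textup{(R2)} and \textup{(L)}, $P$-a.s.\ $\phi_1(x_k)\ge e^{-c_n(1+o(1))}$ for every $k\ge2$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{growth} and Theorem \ref{local}]
Fix a realization for which Lemmas \ref{extremes}, \ref{upper} and \ref{lower} hold, and fix $k\ge1$. In particular $\lambda_j-\lambda_l\to\xi_{j,l}>0$ for all $j<l$.

Suppose first that $\alpha>0$, so that $t_n/n\to\infty$. Expand
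\[
v_n(t_n,\cdot,x_k)=\sum_ja_j\phi_j,\qquad a_j=e^{\lambda_jt_n}\phi_j(x_k).
\]
By Lemma \ref{upper}(ii), $a_k\sim e^{\lambda_kt_n}$. Since $\sum_j\phi_j(x_k)^2=1$, Cauchy--Schwarz gives
\[
\Big\|\sum_{j>k}a_j\phi_j\Big\|_1\le2^{n/2}\Big(\sum_{j>k}a_j^2\Big)^{1/2}\le2^{n/2}e^{\lambda_{k+1}t_n}=o(a_k).
\]
Applying Lemma \ref{upper}(ii) to the first $k$ terms, we obtain
\begin{equation}\label{expansion}
\Big\|v_n(t_n,\cdot,x_k)-\sum_{j\le k}a_j\delta_{x_j}\Big\|_1=o\Big(\max_{j\le k}|a_j|\Big).
\end{equation}
So if one of $a_1,\dots,a_k$, say $a_m$, is positive and the others are $o(a_m)$, then
\begin{equation}\label{winner}
v_n(t_n,x_k)\sim a_m\qquad\text{and}\qquad u_n(t_n,x_m,x_k)\to1.
\end{equation}
For $k=1$ there is only one coefficient, and \eqref{winner} is the assertion of the theorems. For $k\ge2$ we identify $m$ in each regime.

\smallskip
\emph{Short time regime: $0<\alpha<1/\xi_{1,k}$.} For $j<k$, Lemma \ref{upper}(iii) gives
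\[
|a_j|/a_k\le\exp\{(\lambda_1-\lambda_k)t_n-c_n(1+o(1))\}=\exp\{(\alpha\xi_{1,k}-1+o(1))c_n\}\to0.
\]
Thus \eqref{winner} holds with $m=k$. As $t_n=o(n^2)$, Lemma \ref{upper}(i) gives $a_k\sim e^{(\xi_k-\kappa)t_n}$.

\smallskip
\emph{Long time regime: $1/\xi_{1,k}<\alpha\le\infty$.} Lemmas \ref{upper}(iii) and \ref{lower} give
\[
a_1=\exp\{\lambda_1t_n-c_n(1+o(1))\}.
\]
Since $c_n/t_n\to1/\alpha<\xi_{1,k}$,
\[
a_k/a_1=\exp\{-(\xi_{1,k}-1/\alpha+o(1))t_n\}\to0.
\]
For $1<j<k$, Lemma \ref{upper}(iii) gives
\begin{equation}\label{middle}
|a_j|/a_1\le\exp\{-(\lambda_1-\lambda_j)t_n+o(c_n)\}\to0.
\end{equation}
Thus \eqref{winner} holds with $m=1$.

\smallskip
\emph{The case $\alpha=0$.} Let $k\ge1$ and put $w(t)=e^{-(\xi_k-\kappa)t}v_n(t,x_k)$. Keeping only the path with no jumps in \eqref{FK} shows that $v_n(s,x_k,x_k)\ge e^{(\xi_k-\kappa)s}$. By the semigroup property,
\[
v_n(t+s,x_k)\ge v_n(t,x_k)\,v_n(s,x_k,x_k),
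\]
so $w$ is nondecreasing. Choose $\beta\in(0,\infty)$, with $\beta<1/\xi_{1,k}$ if $k\ge2$. The cases already treated and Lemma \ref{upper}(i) show that $w(\beta c_n)\to1$. For large $n$ we have $t_n\le\beta c_n$, and therefore
\[
1\le e^{-(\xi_k-\kappa)t_n}v_n(t_n,x_k,x_k)\le w(t_n)\le w(\beta c_n)\to1.
\]
Hence $u_n(t_n,x_k,x_k)\to1$ and $v_n(t_n,x_k)\sim e^{(\xi_k-\kappa)t_n}\sim e^{\lambda_kt_n}$.
\end{proof}

\begin{remark}\label{window}
The bound \eqref{middle} holds for every $\alpha>0$, so only $a_1$ and $a_k$ ever matter in \eqref{expansion}. For $k\ge2$ they are equal at time
\[
T_n=\frac1{\lambda_1-\lambda_k}\log\frac{\phi_k(x_k)}{\phi_1(x_k)}\sim\frac{c_n}{\xi_{1,k}},
\]
and at time $T_n+s$ their ratio is $a_1/a_k=e^{(\lambda_1-\lambda_k)s}$. Consequently, $P$-a.s.\ for every $s\in\mathbb R$,
\[
u_n(T_n+s,x_1,x_k)\to\frac1{1+e^{-\xi_{1,k}s}},\qquad
u_n(T_n+s,x_k,x_k)\to\frac1{1+e^{\xi_{1,k}s}}.
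\]
\end{remark}

\section{Proof of spectral results}\label{sec3}

We start with a deterministic statement, the weighted form of Gershgorin's theorem \cite{G31,V04}, and recall its proof. For $h:\Sigma_n\to(0,\infty)$, let $I(x)$ be the closed interval with centre $\xi(x)-\kappa$ and radius
\[
R(x)=\frac\kappa n\sum_{y\sim x}\frac{h(y)}{h(x)}.
\]

\begin{lemma}\label{gersh}
If $I(x_j)$ is disjoint from $I(x)$ for all $x\ne x_j$, then $\lambda_j\in I(x_j)$, and $|\phi_j|/h$ attains its maximum at $x_j$.
\end{lemma}

\begin{proof}
For $s\in[0,1]$, let $H_s$ be $H$ with its off-diagonal entries multiplied by $s$. Suppose that $H_s\phi=\lambda\phi$ with $\phi\neq0$, and let $x$ maximize $|\phi|/h$. Then
\[
|\lambda-\xi(x)+\kappa|\,|\phi(x)|\le\frac\kappa n\sum_{y\sim x}|\phi(y)|\le R(x)|\phi(x)|,
\]
so $\lambda\in I(x)$. The $j$-th largest eigenvalue of $H_s$ therefore stays in the union of the intervals. It is continuous in $s$ and equals $\xi_j-\kappa$ at $s=0$, so it never leaves $I(x_j)$. At $s=1$ we find that $\lambda_j$ lies in $I(x_j)$ and in no other interval. The maximizer for $\phi_j$ must then be $x_j$.
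\end{proof}

Next we show that the high sites are far apart. Fix $\e\in(0,1/4)$ and put
\[
b=\log2-\e^2/2,\qquad A=\{x:\eta(x)\ge bn\},\qquad\gamma=\tfrac13(\theta-f(b))>0.
\]

\begin{lemma}\label{sparse}
Under \textup{(R1)} and \textup{(R2)}, $P$-a.s., for every $j$ and all large $n$,
\begin{itemize}
\item[(i)] $x_j\in A$, and $\xi(x)\le\xi_j-2\gamma n$ for all $x\notin A$;
\item[(ii)] $|d(x,y)-n/2|<\e n$ for all distinct $x,y\in A$.
\end{itemize}
\end{lemma}

\begin{proof}
Outside $A$ we have $\xi\le\psi_n(bn)=(\theta-3\gamma+o(1))n$, so (i) follows from Lemma \ref{extremes}. By Hoeffding's inequality, at most $2\cdot4^ne^{-2\e^2n}$ pairs $(x,y)$ satisfy $|d(x,y)-n/2|\ge\e n$. Two given distinct sites both belong to $A$ with probability $e^{-2bn}=4^{-n}e^{\e^2n}$. So (ii) fails with probability at most $2e^{-\e^2n}$, and the Borel--Cantelli lemma applies.
\end{proof}

\begin{proof}[Proof of Lemma \ref{upper}]
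Put $r=\lfloor(\frac12-\e)n\rfloor$ and $\rho=2\kappa/(\gamma n)$. Take $n$ so large that $r\ge2$, $\rho\le1$ and Lemma \ref{sparse} applies. Distinct sites of $A$ are then at distance at least $r+1\geq3$. In particular no two of them are adjacent, and every site has at most one neighbour in $A$. Define
\begin{equation}\label{weight}
h(x)=\rho^{\min\{d(x,x_j),\,r\}}\times
\begin{cases}1&\text{if }x\in A,\\ 1/n&\text{if }x\notin A.\end{cases}
\end{equation}
There are three kinds of sites.
\begin{itemize}
\item At $x_j$ we have $h=1$, and $h=\rho/n$ at each neighbour. So $R(x_j)=\kappa\rho/n=O(n^{-2})$.
\item At $x\in A\setminus\{x_j\}$ we have $h=\rho^r$, and $h=\rho^r/n$ at each neighbour. So $R(x)=\kappa/n$.
\item At $x\notin A$, the ratio $h(y)/h(x)$ is at most $1/\rho$ for a neighbour $y\notin A$. It is at most $n/\rho$ for the neighbour in $A$, if there is one. So $R(x)\le2\kappa/\rho=\gamma n$.
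\end{itemize}
By Lemma \ref{extremes}, the distance from $\xi_j$ to the nearest other value of $\xi$ has a positive limit. By Lemma \ref{sparse}(i), the values outside $A$ are at least $2\gamma n$ below $\xi_j$. Hence, for large $n$, the interval $I(x_j)$ is disjoint from all the others. Lemma \ref{gersh} now gives part (i), together with
\begin{equation}\label{pointwise}
|\phi_j(x)|\le\phi_j(x_j)\,h(x)\le h(x)\qquad\text{for all }x\in\Sigma_n.
\end{equation}

Sites with $1\le d(x,x_j)\le r$ lie outside $A$, and more distant sites have $h\le\rho^r$. Therefore
\[
\sum_{x\ne x_j}|\phi_j(x)|\le\frac1n\sum_{i=1}^r\binom ni\rho^i+2^n\rho^r\le\frac{e^{2\kappa/\gamma}}n+2^n\rho^r\to0.
\]
Since $\|\phi_j\|_2=1$, this forces $\phi_j(x_j)\to1$, and part (ii) follows.

Finally, let $k\ne j$. For large $n$ we have $x_k\in A\setminus\{x_j\}$, so \eqref{pointwise} gives
\[
|\phi_j(x_k)|\le\rho^r=\exp\{-(1-2\e)c_n+O(n)\}.
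\]
Letting $\e\downarrow0$ along a sequence proves part (iii).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lower}]
Put $D=d(x_k,x_1)$. Lemma \ref{sparse}, with $\e\downarrow0$ along a sequence, shows that $D\sim n/2$ a.s. Call a site $x$ \emph{bad} if $\xi(x)\le-n$. We first check that most of the $D!$ shortest paths from $x_k$ to $x_1$ avoid bad sites.

Let $B$ be the number of bad sites, so that $E[B]=2^nG_n(-n)$. Condition on $x_1$, $x_k$ and the ordered values of the potential. The remaining values are then placed uniformly at random on the other $2^n-2$ sites. Each of those sites is thus bad with conditional probability at most $B/(2^n-2)$. A shortest path has fewer than $n$ interior sites, so the fraction $F_n$ of shortest paths with a bad interior site satisfies
\[
E[F_n]\le\frac{n\,E[B]}{2^n-2}\le2nG_n(-n)\qquad(n\ge2).
\]
This is summable by (L), and hence $F_n\to0$ a.s. The endpoints are not bad for large $n$, by Lemma \ref{extremes}. So, a.s.\ for large $n$, at least $D!/2$ shortest paths contain no bad site.

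By the Perron--Frobenius theorem $\phi_1>0$, and by Lemmas \ref{extremes} and \ref{upper}(i), $\lambda_1+\kappa\le(\theta+1)n$ for large $n$. If $x$ is not bad, the eigenvalue equation therefore gives
\[
\phi_1(x)=\frac{\kappa/n}{\lambda_1+\kappa-\xi(x)}\sum_{y\sim x}\phi_1(y)\ge\frac{\kappa}{(\theta+2)n^2}\sum_{y\sim x}\phi_1(y).
\]
Iterate this inequality $D$ times, starting at $x_k$ and keeping only the shortest paths to $x_1$ without bad sites. Using $\phi_1(x_1)\to1$ and $D!\ge(D/e)^D$, we obtain
\[
\phi_1(x_k)\ge\frac{D!}2\Big(\frac{\kappa}{(\theta+2)n^2}\Big)^D\phi_1(x_1)\ge e^{-D\log n-O(n)}=e^{-c_n(1+o(1))}.\qedhere
\]
\end{proof}

\end{document}
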